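\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\def\cd{{\mathcal D}}
\def\ci{{\mathcal I}}
\def\cj{{\mathcal J}}
\def\ck{{\mathcal K}}
\def\cq{{\mathcal Q}}
\def\bc{{\mathbb C}}
\def\d{\delta}
\def\D{\Delta}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\f{\varphi}
\def\itm#1{\par\noindent$(#1)$\ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\title{Semicontinuous traces for quasi-local operators\\
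on an arbitrary open manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit formula is given for a family of semicontinuous traces on
the C$^*$-algebra of quasi-local operators on any complete open
manifold. No larger algebra carries all of them. On the domain of
Roe's functional the formula computes the trace which Guido and Isola
obtained for amenable manifolds of bounded geometry. For manifolds of
bounded coarse geometry, the family contains every semicontinuous
trace on the almost local operators if and only if the manifold has
property A, and it always accounts for every finite spectral density
function coming from a semicontinuous trace. Spectral density
functions and heat traces are computed with no curvature assumption.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

The object of this paper is to construct semicontinuous traces for
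operators on an open manifold with no bound on its geometry, to find
the largest algebra on which the construction works, and to decide
when it produces all traces.

Atiyah \cite{At} used a trace to measure the infinite dimensional
eigenspaces of elliptic operators on covering manifolds. Roe
\cite{Roe} dispensed with the group by averaging kernels over a
regular exhaustion. Guido and Isola \cite[Theorems 4.2 and 4.4]{GI}
then regularized Roe's functional into a semicontinuous semifinite
trace on the norm closure $\ca$ of the finite propagation operators.
Their trace vanishes on compact operators and is given by Roe's
formula on the heat semigroup. They assume C$^\infty$-bounded geometry
and a regular exhaustion, and they define the trace indirectly, as a
supremum of dominated functionals.

Our starting point is the formula
$$
\Tr_\om(T)=\sup_{r,\eps>0}\ \Lim_n\frac1{v_n}
\Tr\big(E_{K_n(r)}TE_{K_n(r)}-\eps\big)_+ .
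$$
Here the $K_n$ are arbitrary compact sets, the $v_n$ are arbitrary
positive numbers, and $E_{K(r)}$ is the projection onto the sections
supported in the $r$-neighbourhood of $K$. More generally, the
normalized limit may be replaced by any additive functional $\om$ of
the variable $K$. On every open manifold this is a semicontinuous
trace on the algebra $\cq\supset\ca$ of quasi-local operators
(Theorem \ref{t:trace}), and $\cq$ is the largest algebra on which all
the $\Tr_\om$ are traces (Theorem \ref{t:max}). For bounded coarse
geometry, $\cq$ is strictly larger than $\ca$ whenever Yu's property A
fails; this is due to Fu, Li and Zhang \cite{FLZ}, after examples of
Ozawa \cite{Oz}. The formula gives the value of the Guido--Isola trace
on every element of $\ca_+$ on which Roe's functional is finite
(Proposition \ref{p:GI}). Theorem \ref{t:main} is the resulting form
of their two theorems, free of curvature assumptions.

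One would like every semicontinuous trace on $\ca$ to be some
$\Tr_\om$. For manifolds of bounded coarse geometry, which include
those with Ricci curvature bounded below, we prove that this is true
exactly when property A holds (Theorem \ref{t:A}). Semifinite traces
can also escape the formula, both on $\ca$ and on $\cq$ (Proposition
\ref{p:examples}). Nevertheless, under bounded coarse geometry, any
semicontinuous trace which is finite on the compactly supported
functions of a Laplacian agrees with some $\Tr_\om$ on the ideal they
generate. This gives a necessary and sufficient condition for a
nontrivial such trace to exist (Theorem \ref{t:converse}).

Several special cases and ingredients are known. For a discrete space
of bounded geometry, tracial states on the uniform Roe algebra come
from invariant means and detect amenability \cite{RoeL,ALLW}.
Unbounded traces are related to invariant measures and type semigroups
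in \cite{KMR,KMP}, and R\o rdam \cite{Ro} studied their existence on
the Roe algebra of a group. The ideals of Roe algebras were described
by rank functions by Chen and Wang \cite{CW} under property A; see
\cite{WFZ,GQW} for what happens without it. The density of states is
known to be a limit of Dirichlet eigenvalue counts on amenable
coverings \cite{AS,LPV}, and is compared with Roe's functional in
bounded geometry in \cite{HM}. Theorem \ref{t:dir} proves a formula of
Dirichlet type on every open manifold.

As for the methods, the use of compressions comes from Szeg\H o-type
theorems \cite{Arv}, and $(a-\eps)_+$ is the usual device for making a
trace semicontinuous \cite{ERS}. We truncate after compressing and let
$r$ grow, which makes a F\o lner condition unnecessary for the trace
property. The classification uses the marriage theorem as in the
theory of paradoxical decompositions \cite{DSS}, the paving theorem of
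Marcus, Spielman and Srivastava \cite{MSS}, and the ghosts of Roe and
Willett \cite{RW}.

\section{Open manifolds without curvature bounds}

\subsection{Preliminaries}

Throughout, $M$ is a connected, complete, noncompact Riemannian
manifold with distance $\d$, and $F$ is a hermitian bundle of finite
positive rank. For a Borel set $K$, $E_K$ is multiplication by $1_K$
on $L^2(F)$, and $K(r):=\{x:\d(x,K)<r\}$. For $T\ge0$ we put
$\mu_T(K):=\Tr(E_KTE_K)\in[0,\infty]$.

Fix $\rho>0$, a maximal $\rho$-separated set $X\subset M$, and a Borel
partition of $M$ into \emph{cells} $U_x$, $x\in X$, with
$B(x,\rho/2)\subset U_x\subset B(x,\rho)$. Choosing an orthonormal
basis over each cell, we identify $L^2(F)$ with
$\ell^2(X)\otimes\ell^2$.

\begin{Dfn}
$M$ has \emph{bounded coarse geometry} if $X$ can be chosen with
$\sup_x\#(X\cap B(x,R))<\infty$ for every $R$; in that case we always
make such a choice. Such an $M$ has \emph{property A} if there are
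positive definite kernels $k_n$ on $X$, with $k_n(x,x)=1$, each
supported in some band $\{\d(x,y)\le R\}$, which tend to $1$ uniformly
on every band (cf.\ \cite{Tu}).
\end{Dfn}

By volume comparison, a lower bound on the Ricci curvature implies
bounded coarse geometry. Under bounded coarse geometry, $X$ is a
finite disjoint union of $R$-separated sets for every $R$, and every
band is a finite disjoint union of graphs of partial bijections.

A \emph{trace} on a C$^*$-algebra $\cb$ is a weight
$\tau:\cb_+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$. Semicontinuous
means lower semicontinuous in norm, and implies
$\tau(T)=\sup_\eps\tau((T-\eps)_+)$. Ideals are closed and two-sided.
We use the following standard fact \cite{KR}: if $T\ge0$ lies in the
ideal generated by a set of positive elements, then for every $\eps>0$
there is a finite decomposition
\begin{equation}\label{e:ideal}
(T-\eps)_+=\sum_iy_i^*s_iy_i ,
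\end{equation}
with $y_i\in\cb$ and $s_i$ in the given set. In particular, a trace
which is finite on the generators is finite on every projection of the
ideal. We also recall the semifinite regularization.

\begin{Lemma}\label{l:sf}
If $\tau$ is a semicontinuous trace on $\cb$, its \emph{semifinite
part}
$$
\tau^s(T):=\sup\{\tau(S):0\le S\le T,\ \tau(S)<\infty\}
$$
is a semicontinuous semifinite trace, equal to $\tau$ where $\tau$ is
finite.
\end{Lemma}
\begin{proof}
The set of $e\ge0$ with $\|e\|<1$ and $\tau(e)<\infty$ is directed,
because $e\mapsto e(1-e)^{-1}$ is an order isomorphism onto a cone.
For such $e$ we have
$\tau(e^{1/2}x^*xe^{1/2})=\tau(xex^*)\le\tau^s(xx^*)$. Taking
$e=kS(1+kS)^{-1}$, $k\to\infty$, for $S\le x^*x$ of finite trace, we
get
$$
\tau^s(x^*x)\le\sup_e\tau(e^{1/2}x^*xe^{1/2})\le\tau^s(xx^*).
$$
By symmetry these are equalities. So $\tau^s$ is tracial and is a
directed supremum of bounded positive functionals. The rest is clear.
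\end{proof}

\subsection{The C$^*$-algebra of quasi-local operators}

For a bounded operator $x$ on $L^2(F)$ set
$$
\theta_x(R):=\sup\{\|E_LxE_K\|:\d(K,L)\ge R\}.
$$
The operators with $\theta_x(R)=0$ for some $R$ form the $*$-algebra
$\ca_0$ of finite propagation operators. Its norm closure is the
algebra $\ca$ of \emph{almost local} operators of \cite{GI}.

\begin{Dfn}[cf.\ \cite{Roe}]
$\cq$ is the set of \emph{quasi-local} operators, those with
$\theta_x(R)\to0$ as $R\to\infty$.
\end{Dfn}

Since $\theta_{xy}(2R)\le\theta_x(R)\|y\|+\|x\|\theta_y(R)$, $\cq$ is
a C$^*$-algebra containing $\ca$.

By a \emph{Laplacian} we mean $\D=D^*D$, where $D$ is the closure of a
first order differential operator on $C_c^\infty(F)$, with values in
the sections of a hermitian bundle, whose symbol $s_D(\xi)$ is
injective for $\xi\ne0$ and has norm at most $|\xi|$. The Laplacian
$\D_p$ on $p$-forms is an example. By \cite{Ch}, applied to
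$\left(\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\right)$, the
operator $\cos(t\sqrt\D)$ has propagation at most $|t|$. Fourier
inversion then gives $f(\D)\in\ca$ for $f\in C_0[0,\infty)$. By
elliptic regularity, $f(\D)$ has a smooth kernel if $f$ decays
rapidly. We write $H(t,x,y)$ for the kernel of $e^{-t\D}$.

For a bounded open set $U$, let $H^1_0(U)$ be the closure of
$C^\infty_c(F|_U)$ in the graph norm of $D$. The Dirichlet operator
$\D_U$, given by the form $\|Du\|^2$ on $H_0^1(U)$, has discrete
spectrum. The number $N_U(\l)$ of its eigenvalues in $[0,\l]$ is the
largest dimension of a subspace of $H^1_0(U)$ on which
$\|Du\|^2\le\l\|u\|^2$. If $\chi$ is Lipschitz with compact support in
$U$ and $u$ is in the domain of $D$, then $\chi u\in H^1_0(U)$ and
$D(\chi u)=\chi Du+s_D(d\chi)u$. All our cutoff functions take values
in $[0,1]$. Finally, by the spectral theorem,
\begin{equation}\label{e:markov}
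\|Du\|^2\le\l\|u\|^2\quad\Longrightarrow\quad
\|1_{[0,\l_1]}(\D)u\|^2\ge(1-\l/\l_1)\|u\|^2 .
\end{equation}

\section{A construction of semicontinuous traces on quasi-local
operators}

In this section we define the traces, show that $\cq$ is their natural
domain of definition, and compare them with the trace of \cite{GI}.

\begin{Dfn}
Let $\cc$ be the set of nonempty compact subsets of $M$. An
\emph{averaging} is an additive map
$\om:[0,\infty]^\cc\to[0,\infty]$ with $\om(0)=0$. We write
$\om_K\,G(K)$ for $\om(G)$.
\end{Dfn}

An averaging is monotone, hence homogeneous for positive scalars. Let
$\Lim$ be a state on $\ell^\infty$ vanishing on $c_0$, extended
additively to $[0,\infty]$-valued sequences by
$\Lim a_n:=\sup_k\Lim\min(a_n,k)$. Any $K_n\in\cc$ and $v_n>0$ give an
averaging
\begin{equation}\label{e:seq}
\om(G)=\Lim G(K_n)/v_n .
\end{equation}
For $a\ge0$ put $t_\eps(a):=\Tr(a-\eps)_+$. For $T\ge0$ define
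\begin{equation}\label{e:def}
\Tr_\om(T):=\sup_{r,\eps>0}\om_K\,t_\eps(E_{K(r)}TE_{K(r)}),\qquad
\Phi_\om(T):=\sup_{r>0}\om_K\,\mu_T(K(r)).
\end{equation}
The weight $\Phi_\om$ plays the part of Roe's functional, and
$\Tr_\om\le\Phi_\om$.

\begin{Lemma}\label{l:t}
Let $a,b\ge0$ and $\eps>0$.
\itm{i} If $\eta\ge0$ and $a\le b+\eta$, then
$t_{\eps+\eta}(a)\le t_\eps(b)$.
\itm{ii} $t_\eps(x^*x)=t_\eps(xx^*)$, and $t_\eps(c^*ac)\le t_\eps(a)$
if $\|c\|\le1$.
\itm{iii} $t_{2\eps}(a+b)\le t_\eps(a)+t_\eps(b)\le
(1-\eta)^{-1}t_{\eta\eps}(a+b)$ for $0<\eta<1$.
\end{Lemma}
\begin{proof}
We have $t_\eps(a)=\sup_p\Tr(p(a-\eps))$, over finite rank projections
$p$, and one may require $p\le1_{(\eps,\infty)}(a)$. This gives $(i)$
and the first inequality in $(iii)$. The equality in $(ii)$ follows
from the polar decomposition, and implies
$t_\eps(c^*ac)=t_\eps(a^{1/2}cc^*a^{1/2})\le t_\eps(a)$.

Now let $p\le1_{(\eps,\infty)}(a)$ and $q\le1_{(\eps,\infty)}(b)$ have
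finite rank, so that $\eps\rk p\le\Tr(pa)$ and $\eps\rk q\le\Tr(qb)$.
Testing with $p\vee q$ gives
$$
t_{\eta\eps}(a+b)\ge\Tr(pa)+\Tr(qb)-\eta\eps(\rk p+\rk q)
\ge(1-\eta)\big(\Tr(pa)+\Tr(qb)\big).
$$
Take the supremum over $p$ and $q$.
\end{proof}

\begin{Thm}\label{t:trace}
For every open manifold $M$ and every averaging $\om$, $\Tr_\om$ is a
semicontinuous weight on the bounded operators on $L^2(F)$, and a
trace on $\cq$. Hence $\Tr_\om^s$ is a semicontinuous semifinite trace
on $\cq$. Both vanish on compact operators if $\om(1)=0$.
\end{Thm}
\begin{proof}
By Lemma \ref{l:t}$(ii)$, the quantity under the supremum in
\eqref{e:def} increases as $r\uparrow\infty$ and $\eps\downarrow0$.
Additivity therefore follows from Lemma \ref{l:t}$(iii)$, and
homogeneity from $t_{c\eps}(ca)=c\,t_\eps(a)$. If
$\|T-T'\|\le\eps/2$, Lemma \ref{l:t}$(i)$ gives
$\om_K\,t_\eps(E_{K(r)}TE_{K(r)})\le\Tr_\om(T')$, which proves
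semicontinuity.

Let $x\in\cq$ and $r,\eps>0$, and choose $R$ with
$\theta_x(R)^2\le\eps$. For any $K\in\cc$, the projections
$E=E_{K(r)}$ and $E'=E_{K(r+R)}$ satisfy $Ex^*xE\le Ex^*E'xE+\eps$.
Hence
$$
t_{2\eps}(Ex^*xE)\le t_\eps(Ex^*E'xE)=t_\eps(E'xEx^*E')
\le t_\eps(E'xx^*E').
$$
Thus $\Tr_\om(x^*x)\le\Tr_\om(xx^*)$, and equality follows by
symmetry. If $T$ is compact, then $t_\eps(ETE)\le t_\eps(T)$, a finite
constant, which gives the last assertion.
\end{proof}

\begin{Thm}\label{t:max}
Let $\cb\supset\ca$ be a C$^*$-algebra of operators on $L^2(F)$ on
which every $\Tr_\om$ is a trace. Then $\cb\subset\cq$.
\end{Thm}
\begin{proof}
Let $x\in\cb$. We first show that, for $L$ Borel and $K_n\in\cc$,
\begin{equation}\label{e:far}
\d(K_n,L)\to\infty\quad\Longrightarrow\quad\|E_LxE_{K_n}\|\to0 .
\end{equation}
Otherwise, pass to a subsequence on which these norms exceed some
$c>0$, and take $\om(G)=\Lim G(K_n)$. Then $\Tr_\om(E_L)=0$, while
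$$
c^2\le\Tr_\om(x^*E_Lx)=\Tr_\om(E_Lxx^*E_L)\le\|x\|^2\Tr_\om(E_L).
$$

Suppose now that $x\notin\cq$. By inner regularity there are $c>0$ and
compact sets $K'_j,L'_j$ with $\d(K'_j,L'_j)\to\infty$ and
$\|E_{L'_j}xE_{K'_j}\|>2c$. Let $C$ be bounded and open. If $L'_j$
meets $C$ then $K'_j$ is far from $C$, and vice versa. So
\eqref{e:far}, for $x$ and $x^*$, shows that
$\|E_{L'_j\cap C}xE_{K'_j}\|$ and $\|E_{L'_j}xE_{K'_j\cap C}\|$ tend
to $0$. Removing suitable sets $C$, we can choose inductively compact
sets $K_n,L_n$ with $\|E_{L_n}xE_{K_n}\|>c$, at distance at least $n$
from each other and from all the sets chosen before. Then
$L=\bigcup L_n$ satisfies $\d(K_n,L)\ge n$, contradicting
\eqref{e:far}.
\end{proof}

Let $\ck=\{K_n\}$ be a regular exhaustion, that is, an exhaustion by
compact sets whose boundary layers of any fixed width have volume
$o(\vol K_n)$. In \cite{GI}, $\cj_{0+}$ is the cone of those $T\ge0$
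for which $\mu_T(K_n)=O(\vol K_n)$ and the $\mu_T$-measure of these
layers is $o(\vol K_n)$. It is stable under $T\mapsto BTB^*$ for
$B\in\ca_0$ \cite[Lemma 2.11]{GI}. Roe's functional is
$\f(T)=\Lim\mu_T(K_n)/\vol K_n$ on $\cj_{0+}$, and $+\infty$
elsewhere. On $\cj_{0+}\cap\ca$ the Guido--Isola trace is
$$
\Tr_\ck(T)=\sup\{\psi(T):\psi\in\ca^*_+,\ \psi\le\f\}.
$$

\begin{Prop}\label{p:GI}
Let $\om$ be given by \eqref{e:seq} with $v_n=\vol K_n$. Then
$\Tr_\ck(T)=\Tr_\om(T)$ for every $T\in\cj_{0+}\cap\ca$.
\end{Prop}
\begin{proof}
On $\cj_{0+}$ we have $\Phi_\om=\f$, so $\Tr_\om\le\f$. A
semicontinuous weight is the supremum of the positive functionals it
dominates \cite{Co}, hence $\Tr_\om(T)\le\Tr_\ck(T)$.

For the converse assume $\|T\|\le1$, fix $0<\eta<1$, and let
$g(s)=\min(1,s/\eta)$. Choose a contraction $B\in\ca_0$ with
$\|B-g(T)\|\le\eta$. Then $S=BTB^*$ lies in $\cj_{0+}$, and
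$\|S-T\|\le3\eta$. Let $r$ exceed the propagation of $B$, and put
$E=E_{K_n(r)}$, $a=ETE$ and $q=E\,1_{[0,\eta^3]}(a)$. Since
$g(T)^2\le T/\eta$, we have $\|g(T)q\|\le\eta$, and so
$\|Bq\|\le2\eta$. Splitting $a=qa+(1-q)a$, we obtain
$$
\mu_S(K_n)\le\Tr(BaB^*)\le4\eta^2\Tr a+\Tr((1-q)a)
\le4\eta^2\Tr a+\frac{t_{\eta^4}(a)}{1-\eta}.
$$
Thus every $\psi\le\f$ satisfies
$\psi(T)\le3\eta\|\psi\|+4\eta^2\f(T)+(1-\eta)^{-1}\Tr_\om(T)$. Let
$\eta\to0$.
\end{proof}

\section{A classification of semicontinuous traces on almost local
operators}

We now start from an arbitrary trace and look for an averaging which
reproduces it. From here on, $\cb$ is any C$^*$-algebra with
$\ca\subset\cb\subset\cq$.

Let $\cd\subset\ca_0$ be the von Neumann algebra of the operators
commuting with all the $E_{U_x}$. A projection $p\in\cd$ has a
\emph{rank function} $d:X\to\{0,1,\dots,\infty\}$,
$d(x)=\rk(pE_{U_x})$, and every such function occurs. We write
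$d(L)=\sum_{x\in X\cap L}d(x)$. We fix a projection $p_1\in\cd$ with
rank function $1$, and denote by $\ci_1$ the ideal it generates.
Comparing $K(r)$ with unions of cells gives
\begin{equation}\label{e:rank}
\Tr_\om(p)=\sup_r\om_K\,d(K(r)).
\end{equation}

\begin{Dfn}
Write $d\preceq d'$ if there is $r>0$ such that $d(K)\le d'(K(r))$ for
all finite $K\subset X$. An \emph{invariant dimension} is an additive
map $\nu$ from rank functions to $[0,\infty]$ such that $\nu(0)=0$,
and $\nu(d)\le\nu(d')$ whenever $d\preceq d'$.
\end{Dfn}

\begin{Lemma}\label{l:hall}
Let $\tau$ be a trace on $\cb$. Setting $\nu_\tau(d):=\tau(p)$, where
$p\in\cd$ has rank function $d$, defines an invariant dimension.
\end{Lemma}
\begin{proof}
Projections with the same rank function are equivalent in $\cd$, and
any two rank functions are realized by orthogonal projections. So
$\nu_\tau$ is well defined and additive.

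Let $p,p'$ have rank functions $d\preceq d'$, with constant $r$, and
choose orthonormal bases of their ranges cell by cell. It suffices to
inject the first basis into the second, sending each vector over $x$
to a vector over some $y$ with $\d(x,y)<r$. Indeed this gives
$v\in\ca_0$ with $v^*v=p$ and $vv^*\le p'$.

Let $Y$ be the set of $x$ at distance less than $r$ from some $y$ with
$d'(y)=\infty$. Each basis vector over $X\setminus Y$ has finitely
many admissible images, and $d(K)\le d'(K(r))$ is Hall's condition.
The marriage theorem provides the injection on these vectors. It does
not use the cells with $d'(y)=\infty$, and these can receive the
countably many vectors over $Y$.
\end{proof}

\begin{Prop}\label{p:exist}
Every invariant dimension $\nu$ equals $\nu_{\Tr_\om}$ for some
averaging $\om$.
\end{Prop}
\begin{proof}
Let $S_0\subset[0,\infty]^\cc$ be the monoid of finite sums
$G(K)=\sum_id_i(K(r_i))$, with $r_i>0$, and put
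$\phi(G)=\sum_i\nu(d_i)$. If $G\le G'$, where
$G'(K)=\sum_jd'_j(K(r'_j))$, then $\sum d_i\preceq\sum d'_j$. Hence
$\phi$ is well defined, additive and monotone. By \eqref{e:rank} it
remains to extend $\phi$ to an averaging. This is an instance of the
injectivity of $[0,\infty]$ \cite{We}, and we recall the argument.

Let $V$ be the monoid of the functions dominated by some $G\in S_0$
with $\phi(G)<\infty$. Let $Z$ be its Grothendieck group, preordered
by the image of $V$. Suppose $G+H\le G'+H$, with $G,G'\in S_0\cap V$
and $H\in V$, and let $H\le G''\in S_0\cap V$. Iteration gives
$nG\le nG'+G''$ for all $n$, whence $\phi(G)\le\phi(G')$. So $\phi$
induces a positive real homomorphism on the subgroup $Z_0$ generated
by $S_0\cap V$. Every element of $Z$ lies between two elements of
$Z_0$. We can therefore extend $\phi$ positively to a further element
$z$, by giving it any value between
$$
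\sup\{\phi(a)/m:a\le mz\}\quad\text{and}\quad
\inf\{\phi(b)/m:mz\le b\}\qquad(a,b\in Z_0,\ m\ge1).
$$
By Zorn's lemma $\phi$ extends positively to $Z$. This defines $\om$
on $V$, and we set $\om=\infty$ elsewhere. As $V$ is hereditary, $\om$
is additive.
\end{proof}

\begin{Prop}\label{p:unique}
Two semicontinuous traces on $\cb$ with the same invariant dimension
agree on the ideal generated by the projections of $\cd$ of finite
trace.
\end{Prop}
\begin{proof}
Let $p$ be such a projection, so that both traces are bounded on
$p\cb p$. Choose an orthonormal basis of its range cell by cell. The
operators which are diagonal in this basis belong to $\cd$ and are
norm limits of combinations of diagonal projections, so the traces
agree on them. Let $T\in p\cb p$ be self-adjoint, with diagonal part
$T_0$. The paving theorem \cite{MSS} gives, for any $\eta>0$, finitely
many diagonal projections $q_i$ with sum $p$ such that
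$\|\sum q_iTq_i-T_0\|\le\eta$. A bounded trace takes the same value on
$T$ and on $\sum q_iTq_i$, hence on $T$ and on $T_0$. So the traces
agree on $p\cb p$.

If $T\ge0$ lies in the ideal, write $(T-\eps)_+=\sum y_i^*s_iy_i$ as
in \eqref{e:ideal}, where the $s_i\in\cd$ are projections of finite
trace. Then $\tau((T-\eps)_+)=\sum\tau(s_iy_iy_i^*s_i)$ is the same
for both traces. Let $\eps\to0$.
\end{proof}

\begin{Thm}\label{t:A}
Let $M$ have bounded coarse geometry. The following are equivalent.
\itm{i} $M$ has property A.
\itm{ii} The map $\tau\mapsto\nu_\tau$ is a bijection from the
semicontinuous traces on $\ca$ onto the invariant dimensions.
\itm{iii} Every semicontinuous trace on $\ca$ is $\Tr_\om$ for some
averaging $\om$.
\end{Thm}
\begin{proof}
$(i)\Rightarrow(ii)$. We first check that every ideal $\cj$ of $\ca$
is generated by projections of $\cd$, as in \cite{CW} for the Roe
algebra. Let $\mathbb E(T)=\sum_xE_{U_x}TE_{U_x}$. Suppose that
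$T'\in\ca_0$ and $\|T-T'\|\le\eta$. Split $X$ into finitely many
sufficiently separated sets, and let $e_j\in\cd$ be the projections
onto the corresponding unions of cells. Then
$\mathbb E(T')=\sum e_jT'e_j$, so
$\|\mathbb E(T)-\sum e_jTe_j\|\le2\eta$. Hence
$\mathbb E(\cj)\subset\cj\cap\cd$.

The Schur multipliers $M_n$ given by the kernels $k_n$ are
contractions. They converge pointwise in norm to the identity on
$\ca_0$, hence on $\ca$. Decomposing the support of $k_n$ into graphs
of partial bijections gives a finite sum
$M_n(T)=\sum_if_i\,\mathbb E(Tv_i^*)v_i$, where
$f_i\in\ell^\infty(X)$ and the $v_i\in\ca_0$ are the corresponding
partial isometries. So $\cj$ is generated by $\cj\cap\cd$. The latter
is an ideal of a von Neumann algebra, and so is generated by its
projections.

Apply this to the ideal $\cj$ generated by the positive elements of
finite trace. Its projections have finite trace by \eqref{e:ideal}.
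Thus $\cj$ is the ideal of Proposition \ref{p:unique}, and $\nu_\tau$
determines both $\cj$ and $\tau|_\cj$. Outside $\cj$ the trace is
infinite. This proves injectivity, and surjectivity is Proposition
\ref{p:exist}.

$(ii)\Rightarrow(iii)$ follows from Proposition \ref{p:exist}.

$(iii)\Rightarrow(i)$. Suppose that property A fails. By \cite{RW}
there is a noncompact \emph{ghost} $S$ on $\ell^2(X)$, that is, a norm
limit of finite propagation operators whose matrix entries tend to $0$
at infinity. Ghosts form an ideal, so we may assume $0\le S\le1$.
Choose integers $k(x)\to\infty$ with $k(x)S_{xx}\le1$. Let $h\in\cd$
project, over each $x$, onto the first $k(x)$ vectors of the basis
$(e_i)$ of $\ell^2$. The operator $T=h(S\otimes1)h$ belongs to $\ca$,
and $\mu_T(U_x)\le1$ for all $x$. By \eqref{e:rank},
\begin{equation}\label{e:dom}
\Tr_\om(T)\le\Phi_\om(T)\le\Tr_\om(p_1)\qquad\text{for every }\om.
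\end{equation}

We claim that $T\notin\ci_1$. If $y\in\ca_0$, the operators
$E_{U_x}yp_1$ have uniformly bounded rank, so $yp_1=pyp_1$ for a
projection $p\in\cd$ with bounded rank function. If $T$ were in
$\ci_1$, then for each $\eta>0$ there would be a projection $p\in\cd$,
with rank function bounded by some $m$, such that
$\|(1-p)T\|\le\eta$. Since $S$ is not compact, there is $c>0$ such
that, for every $k$, some unit vector $\xi$ supported in
$\{x:k(x)\ge k\}$ has $\langle S\xi,\xi\rangle\ge c$. Now
$\sum_i\|p(\xi\otimes e_i)\|^2\le m$, so for some $i\le k$ the vector
$\zeta=\xi\otimes e_i$ satisfies
$$
c\le\langle T\zeta,\zeta\rangle\le\|(1-p)T\|+\|p\zeta\|
\le\eta+\sqrt{m/k}.
$$
This is absurd for $\eta=c/2$ and $k$ large, and the claim follows.

The weight equal to $0$ on $\ci_1$ and to $\infty$ elsewhere is a
semicontinuous trace. It violates \eqref{e:dom}, so $(iii)$ fails.
\end{proof}

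The last trace takes only the values $0$ and $\infty$. We now show
that requiring semifiniteness, or passing to $\cq$, does not remove
all exceptions.

\begin{Lemma}\label{l:sep}
Let $\sigma$ be a semicontinuous trace on $\cb$, and let
$P,P'\in\cb$ be projections with $\sigma(P)=1$ and
$\sigma(Px^*P'xP)=0$ for all $x$ in a dense subset of $\cb$. Then some
semicontinuous semifinite trace $\tau$ on $\cb$ has $\tau(P)=1$ and
$\tau(P')=0$.
\end{Lemma}
\begin{proof}
As $\sigma$ is bounded on $P\cb P$, the hypothesis holds for all $x$.
Let $\cj$ be the ideal generated by $P$. Let $\tau$ be the semifinite
part of the semicontinuous trace which equals $\sigma$ on $\cj$ and
$\infty$ elsewhere. If $S\in\cj$ and $0\le S\le P'$, then
\eqref{e:ideal} gives $(S-\eps)_+=\sum P'y_i^*Py_iP'$, on which
$\sigma$ vanishes. So $\sigma(S)=0$, and $\tau(P')=0$.
\end{proof}

We say that $X$ \emph{contains an expander} if it has finite subsets
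$X_n$, with $\#X_n\to\infty$ and
$\d(X_n,\bigcup_{m\ne n}X_m)\to\infty$, which carry a sequence of
expander graphs with edges of bounded length. This happens for
suitable surfaces of C$^\infty$-bounded geometry.

\begin{Prop}\label{p:examples}
$(i)$ If $M$ has bounded coarse geometry and $X$ contains an expander,
some semicontinuous semifinite trace on $\ca$ agrees with no $\Tr_\om$
on its own domain.
\itm{ii} There is a complete surface on which each of $\ca$ and $\cq$
has a semicontinuous semifinite trace that is neither a $\Tr_\om$ nor
the semifinite part of one.
\end{Prop}
\begin{proof}
$(i)$ Let $P_n$ be the projection onto the constants in $\ell^2(X_n)$,
and let $h_n$ be a projection of rank $\#X_n$ on $\ell^2$. By the
spectral gap, $P=\bigoplus P_n\otimes h_n$ belongs to $\ca$. Let
$\sigma$ be the trace given by \eqref{e:seq} with $K_n=X_n$ and
$v_n=\#X_n$, so that $\sigma(P)=1$. For $x\in\ca_0$ we have
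$x^*p_1x\le\|x\|^2p$, where $p\in\cd$ has rank function bounded by
some $m$. Each block of $PpP$ has trace at most $m$, so
$\sigma(PpP)=0$. Lemma \ref{l:sep} gives a trace with $\tau(P)=1$ and
$\tau(p_1)=0$. But $\mu_P(U_x)\le1$, so \eqref{e:dom} holds for $T=P$.

$(ii)$ Let $Z$ be the half-line with a copy of $\bc^N$ attached by its
origin at each integer $N\ge1$. We give $Z$ the path metric, and use
the Lebesgue measure, divided by $\pi^N$ on $\bc^N$; it is denoted by
$|\cdot|$. As $Z$ is proper and geodesic, it is quasi-isometric to a
connected locally finite graph on a net of $Z$. Replacing vertices by
small spheres and edges by thin tubes of unit length gives a complete
surface $M$. Both spaces have uniformly bounded cells indexed by the
vertices. Identifying $L^2(Z)$ with $L^2(M)$ cell by cell identifies
their algebras $\ca$, and their algebras $\cq$.

Complex conjugation on $L^2(Z)$ commutes with the cell projections,
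and \eqref{e:def} is unchanged if $K(r)$ is replaced by the union of
the cells meeting it. Hence every $\Tr_\om$, and its semifinite part,
is invariant under $T\mapsto\overline T$. It is enough to verify the
hypothesis of Lemma \ref{l:sep} with $P'=\overline P$ and $x\in\cq$.

On $\bc^N$ let
$e_\alpha(z)=\exp(z\cdot\bar\alpha-|z|^2/2-|\alpha|^2/2)$, and let
$P_N=\int|e_\alpha\rangle\langle e_\alpha|\,d\alpha$ be the Fock
projection. It projects onto the kernel of $D_N=\bar\partial+z/2$. The
spectrum of $D_N^*D_N$ is $\{0,1,2,\dots\}$, and the propagation speed
is bounded independently of $N$. Therefore $P=\bigoplus P_N\in\ca$.
Choose closed balls $K_N\subset\bc^N$, at distance at least $3N$ from
the origin, so large that
$$
|K_N(3N)|/|K_N|\to1,\qquad \Tr\big((E_{K_N}PE_{K_N})^2\big)/|K_N|\to1 .
$$
Let $\sigma$ be defined on $Z$ by \eqref{e:seq} and \eqref{e:def},
with $v_N=|K_N|$. It is a semicontinuous trace on $\cq$, by the proof
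of Theorem \ref{t:trace}. From $s^2-\eps s\le(s-\eps)_+\le s$ on
$[0,1]$ we get $\sigma(P)=1$.

Let $x\in\cq$ and $y=\overline PxP$. Fix $r$, and put $U=K_N(r)$, with
$N\ge r$. Then $\mu_{y^*y}(U)=\int_U\|ye_\alpha\|^2d\alpha$, and we
must show that this is $o(|K_N|)$. Put
$\gamma_N(c)=\int_{|w|^2\le cN}e^{-|w|^2}dw$. By the law of large
numbers, $\gamma_N(c)$ tends to $0$ for $c<1$ and to $1$ for $c>1$.
Thus $e_\alpha$ is concentrated in $\{|z-\alpha|^2\le5N/4\}$. Since
$y$ is quasi-local, the norm of $ye_\alpha$ outside
$\{z\in\bc^N:|z-\alpha|^2\le3N/2\}$ tends to $0$, uniformly for
$\alpha\in U$.

To estimate the rest, write $Y(z,\alpha)=(ye_\alpha)(z)$ and use the
unitary coordinates $u=(z+\alpha)/\sqrt2$, $w=(z-\alpha)/\sqrt2$. The
function $Ye^{(|u|^2+|w|^2)/2}$ is antiholomorphic in both $z$ and
$\alpha$. For fixed $u$, the spherical means in $w$ of its squared
modulus therefore increase with the radius, and so
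$$
\int_{|w|^2\le3N/4}|Y|^2dw\le\frac{\gamma_N(3/4)}{\gamma_N(2)}
\int_{|w|^2\le2N}|Y|^2dw .
$$
Integrate this over those $u$ for which $u/\sqrt2\in U(\sqrt N)$. The
region on the left contains all pairs with $\alpha\in U$ and
$|z-\alpha|^2\le3N/2$. In the region on the right,
$\alpha\in K_N(3N)$. Since $\int|Y|^2dz\le\|x\|^2$, we get
$$
\int_U\int_{|z-\alpha|^2\le3N/2}|Y|^2\,dz\,d\alpha\le
\frac{\gamma_N(3/4)}{\gamma_N(2)}\|x\|^2|K_N(3N)|=o(|K_N|).
$$
Hence $\sigma(Px^*\overline PxP)=\sigma(y^*y)=0$.
\end{proof}

\section{The trace of the heat semigroup and the Novikov-Shubin
numbers}

We finally evaluate our traces on functions of a Laplacian $\D$. The
\emph{spectral density function} of a trace $\tau$ is
$$
N_\tau(\l):=\sup\{\tau(f(\D)):f\in C_c[0,\l),\ 0\le f\le1\},
\qquad\l>0 .
$$
We write $N_\om$ when $\tau=\Tr_\om$.

\begin{Thm}\label{t:dir}
For every open manifold, every Laplacian and every averaging,
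$$
N_\om(\l)=\sup_{\l'<\l}\ \sup_{r>0}\ \om_K\,N_{K(r)}(\l').
$$
\end{Thm}
\begin{proof}
Fix $r>0$ and $0<\eps<1/3$, and write $U=K(r)$. The numbers $R$ below
do not depend on $K$.

Let $0\le f\le1$ be supported in $[0,\l_1]$, and let $\l_1<\l'<\l$.
Let $W$ be the spectral subspace of $E_Uf(\D)E_U$ for $(\eps,\infty)$.
For $w\in W$, the section $u=f(\D)w$ satisfies $\|u\|\ge\eps\|w\|$ and
$\|Du\|^2\le\l_1\|u\|^2$. Take a $1/R$-Lipschitz cutoff $\chi$, equal
to $1$ on $K(r+R)$ and supported in $K(r+3R)$. Then
$$
\|(1-\chi)u\|\le\eps^{-1}\theta_{f(\D)}(R)\|u\|,\qquad
\|D(\chi u)\|\le(\sqrt{\l_1}+1/R)\|u\|.
$$
For $R$ large, $w\mapsto\chi u$ is injective and
$\|D(\chi u)\|^2\le\l'\|\chi u\|^2$. Hence
$t_\eps(E_Uf(\D)E_U)\le\dim W\le N_{K(r+3R)}(\l')$. This proves the
inequality $\le$.

Conversely, let $\l'<\l_1<\l$. Choose $f,g\in C_c[0,\l)$, with values
in $[0,1]$, such that $g=1$ on $[0,\l_1]$ and $fg=g$. Let $w$ lie in
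the range of $1_{[0,\l']}(\D_U)$, and put $u=g(\D)w$. By
\eqref{e:markov}, $\|u\|^2\ge(1-\l'/\l_1)\|w\|^2$. So for $R$ large,
$E'=E_{K(r+R)}$ satisfies $\|(1-E')u\|\le\eps\|u\|$. Since $f(\D)u=u$,
we get $\langle E'f(\D)E'u,u\rangle\ge(1-2\eps)\|u\|^2$ on a space of
dimension $N_U(\l')$. Hence
$t_\eps(E'f(\D)E')\ge(1-3\eps)N_U(\l')$. Apply $\om$ and let
$\eps\to0$.
\end{proof}

In \cite{GI}, the agreement of the trace with Roe's functional on the
heat semigroup is derived from the uniform continuity of the heat
kernel. Finiteness turns out to be enough.

\begin{Prop}\label{p:roe}
If $\Phi_\om(f(\D))<\infty$ for all $f\in C_c[0,\infty)_+$, then
$\Tr_\om(f(\D))=\Phi_\om(f(\D))$ for all such $f$. If
$\Phi_\om(e^{-s\D})<\infty$, then
$\Tr_\om(e^{-t\D})=\Phi_\om(e^{-t\D})$ for all $t>s$.
\end{Prop}
\begin{proof}
Let $T=f(\D)$, with $f\ge0$ supported in $[0,\l]$. Put $U=K(r)$ and
$U'=K(r+2)$, and take a $1$-Lipschitz cutoff $\chi$, equal to $1$ on
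$U$ and supported in $U'$. For $u$ in the domain of $\D$, the Leibniz
rule gives
$$
\|D(\chi u)\|^2=\mathrm{Re}\,\langle\chi u,\chi\D u\rangle
+\|s_D(d\chi)u\|^2 .
$$
Sum over $u=T^{1/2}e_j$, where $(e_j)$ is an orthonormal basis. For
$b=\chi T^{1/2}$ we obtain the Hilbert--Schmidt estimate
$$
\|Db\|_2^2\le\Tr(\chi\D T\chi)+\mu_T(U')\le(\l+1)\mu_T(U').
$$
Let $q=1_{[0,\La]}(\D_{U'})$. Then $\|(1-q)b\|_2^2\le\|Db\|_2^2/\La$,
and $\|qb\|_2^2\le t_\eps(\chi T\chi)+\eps\rk q$. As
$\mu_T(U)\le\|b\|_2^2$, it follows that
$$
\mu_T(U)\le t_\eps(E_{U'}TE_{U'})+\eps N_{U'}(\La)
+\frac{\l+1}\La\,\mu_T(U').
$$
Apply $\om$, let $r\to\infty$, and use Theorem \ref{t:dir}:
$$
\Phi_\om(T)\le\Tr_\om(T)+\eps N_\om(\La+1)
+\frac{\l+1}\La\,\Phi_\om(T).
$$
Here $N_\om(\La+1)$ is finite, because $\Tr_\om\le\Phi_\om$. Letting
$\eps\to0$ and then $\La\to\infty$ proves the first assertion. For the
second, given $\eta>0$, choose $f\in C_c[0,\infty)_+$ with
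$f(\l)\le e^{-t\l}\le f(\l)+\eta e^{-s\l}$. Then
$\Phi_\om(e^{-t\D})\le\Tr_\om(e^{-t\D})+\eta\,\Phi_\om(e^{-s\D})$.
\end{proof}

\begin{Thm}\label{t:main}
Let $M$ be any open manifold, $K_n$ any nonempty compact subsets, and
$v_n\to\infty$. With $\om$ as in \eqref{e:seq}, $\Tr^s_\om$ is a
semicontinuous semifinite trace on $\cq$ which vanishes on compact
operators. Suppose that, for a Laplacian $\D$ and some $s>0$,
$$
\sup_r\ \limsup_n\frac1{v_n}\int_{K_n(r)}\tr H(s,x,x)\,dx<\infty .
$$
Then for all $t>s$
$$
\Tr^s_\om(e^{-t\D})=\sup_r\ \Lim\frac1{v_n}
\int_{K_n(r)}\tr H(t,x,x)\,dx<\infty .
$$
If also $\int_{K_n(r)\setminus K_n}\tr H(s,x,x)\,dx=o(v_n)$ for each
$r$, then $K_n(r)$ may be replaced by $K_n$ in this formula.
\end{Thm}
\begin{proof}
Combine Theorem \ref{t:trace}, Proposition \ref{p:roe} and Lemma
\ref{l:sf}. For the last sentence use $e^{-t\D}\le e^{-s\D}$.
\end{proof}

For C$^\infty$-bounded geometry, a regular exhaustion,
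$v_n=\vol K_n$ and $\D=\D_p$, the hypotheses hold for every $s$, since
$H(s,x,x)$ is bounded. We turn to the converse, for which property A
is not needed. Let $\cj_\D$ be the ideal of $\cb$ generated by the
$f(\D)$, $f\in C_c[0,\infty)$, or equivalently by $e^{-\D}$.

\begin{Lemma}\label{l:JD}
Let $M$ have bounded coarse geometry. Then $\cj_\D$ is generated by
the projections of $\cd$ with rank functions
$d_\La(x):=N_{B(x,\rho+2)}(\La)$, $\La>0$.
\end{Lemma}
\begin{proof}
Split $X$ into finitely many sets $Y$, in each of which the balls
$V_x=B(x,\rho+2)$ are disjoint. The projection
$q=q_{Y,\La}=\sum_{x\in Y}1_{[0,\La]}(\D_{V_x})$ is equivalent in
$\ca$ to a projection of $\cd$ with rank function $d_\La1_Y$. So it
suffices to show that the $q_{Y,\La}$ generate $\cj_\D$.

On the range of $q$ we have $\|Du\|^2\le\La\|u\|^2$. If
$g\in C_c[0,\infty)_+$ equals $1$ on $[0,2\La]$, then
$q\le2qg(\D)q$ by \eqref{e:markov}. Hence $q\in\cj_\D$.

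Conversely, let $\chi=\sum_{x\in Y}\chi_x$, where $\chi_x$ is a
$1$-Lipschitz cutoff, equal to $1$ on $U_x$ and supported in $V_x$. If
$|f|\le1$ is supported in $[0,\l]$, then
$$
\|(1-q_{Y,\La})\chi f(\D)\|\le(\sqrt\l+1)/\sqrt\La .
$$
So $\chi f(\D)$, and with it $\sum_{x\in Y}E_{U_x}f(\D)$, belongs to
the ideal generated by the $q_{Y,\La}$. Sum over $Y$.
\end{proof}

\begin{Thm}\label{t:converse}
Let $M$ have bounded coarse geometry, and let $\D$ be a Laplacian.
\itm{i} Every semicontinuous trace $\tau$ on $\cb$ with $N_\tau$
everywhere finite agrees on $\cj_\D$ with some $\Tr_\om$.
\itm{ii} Such a trace with $N_\tau\not\equiv0$ exists if and only if
there are $K_n\in\cc$ and $r_0,\l_0>0$ such that
$v_n:=N_{K_n(r_0)}(\l_0)>0$ and
$$
\sup_r\ \limsup_n\ N_{K_n(r)}(\l)/v_n<\infty
\qquad\text{for every }\l .
$$
It can then be taken semifinite.
\end{Thm}
\begin{proof}
$(i)$ By \eqref{e:ideal}, the projections of Lemma \ref{l:JD} have
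finite trace. Apply Lemma \ref{l:hall} and Propositions \ref{p:exist}
and \ref{p:unique}.

$(ii)$ If the $K_n$ exist, take $\om$ as in \eqref{e:seq} and use
Theorem \ref{t:dir} and Lemma \ref{l:sf}. Conversely, by $(i)$ and
Theorem \ref{t:dir}, there are $\om$, $r_0$, $\l_0$ and positive
constants $c,C_k$ such that $\om_K\,N_{K(r_0)}(\l_0)=c$ and
$\om_K\,N_{K(r)}(k)\le C_k$ for all $r$ and $k$. The inequality
$$
N_{K(r_0)}(\l_0)\le c\sum_{k=1}^n2^{-k}C_k^{-1}N_{K(n)}(k)
$$
cannot hold for all $K$, since applying $\om$ would give $c<c$. Let
$K_n$ violate it. Then $v_n>0$, and $N_{K_n(r)}(k)\le2^kC_kv_n/c$
whenever $n\ge\max(r,k)$.
\end{proof}

Recall that $X$ is \emph{amenable} if for all $r,\eta>0$ there is a
nonempty finite $K\subset X$ with $\#(X\cap K(r))\le(1+\eta)\#K$.

\begin{Cor}\label{c:amen}
Suppose either that $M$ has C$^\infty$-bounded geometry and
$\D=\D_p$, or that $M$ has Ricci curvature bounded below and
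$\D=\D_0$. Then $\cb$ has a semicontinuous trace with
$0<\tau(e^{-\D})<\infty$ if and only if $X$ is amenable. For every
such trace there is an $\om$ with $\tau(e^{-t\D})=\Phi_\om(e^{-t\D})$
for all $t>0$.
\end{Cor}
\begin{proof}
In both cases $\sup_x\mu_{e^{-t\D}}(B(x,R))<\infty$ for all $t,R$. In
the first case this follows from \cite[Proposition 1.3]{GI}. In the
second it follows from the bound $H(t,y,y)\le C_t/\vol B(y,1)$ of
\cite{LY} and volume comparison. Jensen's inequality gives
$N_U(\La)\le e^\La\mu_{e^{-\D}}(U)$, so each $d_\La$ is bounded.
Moreover $d_\La\ge1$ for $\La$ large. To see this, test on a bump form
in normal coordinates in the first case, and on $(1-\d(x,\cdot))_+$,
using volume doubling, in the second. By Lemma \ref{l:JD},
$\cj_\D=\ci_1$. By \eqref{e:rank} we also have
\begin{equation}\label{e:heatp}
\Phi_\om(e^{-t\D})\le C'_t\,\Tr_\om(p_1).
\end{equation}

If $0<\tau(e^{-\D})<\infty$, then $0<\tau(p_1)<\infty$ by
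\eqref{e:ideal}. Take $\om$ from Theorem \ref{t:converse}$(i)$. The
formula for $\tau(e^{-t\D})$ follows from \eqref{e:heatp} and
Proposition \ref{p:roe}. Given $r$ and $\eta$, \eqref{e:rank} shows
that, for $r_0$ large,
$$
\om_K\,\#(X\cap K(r_0+r))<(1+\eta)\,\om_K\,\#(X\cap K(r_0)).
$$
The same strict inequality then holds for some single $K$, and
$X\cap K(r_0)$ is the required finite set.

Conversely, if $X$ is amenable, choose finite sets $K_n$ for $r=n$ and
$\eta=1/n$, and put $v_n=\#K_n$. Then $\Tr_\om(p_1)=1$. So
$\Tr_\om(e^{-\D})$ is finite by \eqref{e:heatp}, and it is nonzero
because $p_1\in\cj_\D$.
\end{proof}

\begin{rem}
$(i)$ Whenever $N_\om$ is finite near $0$, the definitions of
\cite{GI} make sense. One obtains the L$^2$-Betti number
$b=N_\om(0+)$ and the Novikov-Shubin number
$$
\alpha=2\limsup_{\l\to0}\frac{\log(N_\om(\l)-b)}{\log\l}
$$
with no assumption on the curvature, and Theorem \ref{t:dir} expresses
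them through Dirichlet eigenvalues. Under bounded coarse geometry, no
other semicontinuous trace with finite spectral density function gives
new values, by Theorem \ref{t:converse}.
\itm{ii} In the first case of Corollary \ref{c:amen} the cells have
comparable volumes, so amenability of $X$ amounts to the existence of
a regular exhaustion. That hypothesis of \cite{GI} is thus necessary
for a finite nonzero heat trace, in line with the discrete result
\cite{RoeL,ALLW}. The second case allows collapsing. It includes
cusped hyperbolic manifolds of finite volume, where the right
normalization counts cells instead of volume.
\itm{iii} We do not know whether bounded coarse geometry is needed in
Theorem \ref{t:converse}$(ii)$, nor whether Theorem \ref{t:A}$(iii)$,
with $\cq$ in place of $\ca$, still forces property A.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} T. Adachi, T. Sunada, \emph{Density of states in spectral
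geometry}, Comment. Math. Helv. 68 (1993).

\bibitem{ALLW} P. Ara, K. Li, F. Lled\'o, J. Wu, \emph{Amenability and
uniform Roe algebras}, J. Math. Anal. Appl. 459 (2018).

\bibitem{Arv} W. Arveson, \emph{C$^*$-algebras and numerical linear
algebra}, J. Funct. Anal. 122 (1994).

\bibitem{At} M. F. Atiyah, \emph{Elliptic operators, discrete groups
and von Neumann algebras}, Ast\'erisque 32--33 (1976).

\bibitem{CW} X. Chen, Q. Wang, \emph{Rank distributions of coarse
spaces and ideal structure of Roe algebras}, Bull. London Math. Soc.
38 (2006).

\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of
powers of generators of hyperbolic equations}, J. Funct. Anal. 12
(1973).

\bibitem{Co} F. Combes, \emph{Poids sur une C$^*$-alg\`ebre}, J. Math.
Pures Appl. 47 (1968).

\bibitem{DSS} W. A. Deuber, M. Simonovits, V. T. S\'os, \emph{A note
on paradoxical metric spaces}, Studia Sci. Math. Hungar. 30 (1995).

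\bibitem{ERS} G. A. Elliott, L. Robert, L. Santiago, \emph{The cone of
lower semicontinuous traces on a C$^*$-algebra}, Amer. J. Math. 133
(2011).

\bibitem{FLZ} B. Fu, K. Li, J. Zhang, \emph{Quasi-locality and weak
containment for Roe algebras}, arXiv:2611.21255.

\bibitem{GI} D. Guido, T. Isola, \emph{A semicontinuous trace for
almost local operators on an open manifold}, arXiv:math/0110294.

\bibitem{GQW} L. Guo, J. Qian, Q. Wang, \emph{Ultrarank and ideal
structure of uniform Roe algebras}, arXiv:2611.34387.

\bibitem{HM} E.-M. Hekkelman, E. McDonald, \emph{A general Dixmier
trace formula for the density of states on open manifolds},
arXiv:2304.13272.

\bibitem{KMR} J. Kellerhals, N. Monod, M. R\o rdam,
\emph{Non-supramenable groups acting on locally compact spaces}, Doc.
Math. 18 (2013).

\bibitem{KR} E. Kirchberg, M. R\o rdam, \emph{Non-simple purely
infinite C$^*$-algebras}, Amer. J. Math. 122 (2000).

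\bibitem{KMP} B. K. Kwa\'sniewski, R. Meyer, A. Prasad, \emph{Type
semigroups for twisted groupoids and a dichotomy for groupoid
C$^*$-algebras}, arXiv:2502.17190.

\bibitem{LPV} D. Lenz, N. Peyerimhoff, I. Veseli\'c, \emph{Integrated
density of states for random metrics on manifolds},
arXiv:math-ph/0212058.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{MSS} A. W. Marcus, D. A. Spielman, N. Srivastava,
\emph{Interlacing families II: mixed characteristic polynomials and
the Kadison--Singer problem}, Ann. of Math. 182 (2015).

\bibitem{Oz} N. Ozawa, \emph{Embeddings of matrix algebras into
uniform Roe algebras and quasi-local algebras}, arXiv:2310.03677.

\bibitem{Roe} J. Roe, \emph{An index theorem on open manifolds I}, J.
Differential Geom. 27 (1988).

\bibitem{RoeL} J. Roe, \emph{Lectures on coarse geometry}, Amer. Math.
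Soc., 2003.

\bibitem{RW} J. Roe, R. Willett, \emph{Ghostbusting and property A},
J. Funct. Anal. 266 (2014).

\bibitem{Ro} M. R\o rdam, \emph{Fixed-points in the cone of traces on
a C$^*$-algebra}, arXiv:1803.11075.

\bibitem{Tu} J.-L. Tu, \emph{Remarks on Yu's ``property A'' for
discrete metric spaces and groups}, Bull. Soc. Math. France 129
(2001).

\bibitem{WFZ} Z. Wang, B. Fu, J. Zhang, \emph{Fibring structures of
ideals in Roe algebras and their $K$-theories}, arXiv:2507.17105.

\bibitem{We} F. Wehrung, \emph{Injective positively ordered monoids
I}, J. Pure Appl. Algebra 83 (1992).

\end{thebibliography}
\end{document}
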